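# Decomposability in Multiple-Type Assignment Markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study markets in which every agent needs one indivisible object of each of several types and preferences are separable. For public decisions, *strategy-proofness* and *ontoness* force issues to be decided one at a time (Le Breton and Sen, 1999). For assignment, the known characterizations rely on endowments, Pareto efficiency, neutrality, or a common order of importance among types.

We prove a decomposition theorem that needs none of these. A mechanism is *strategy-proof*, *non-bossy*, and *onto* if and only if it is a *linked trading cycles mechanism*. In particular, it ignores how agents trade off one type against another, and it runs a trading cycles rule in each type. With *individual rationality*, the types are run fully independently, even when some objects are vacant. Moreover, every lottery over these mechanisms that *treats equals equally* coincides with random serial dictatorship in each type.

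The proof rests on a result about a single market: a trading cycles rule is determined by how it settles contests between two agents.

## 1 Introduction

### 1.1 Motivating examples and main results

Two familiar problems illustrate our question.

**Campus resources.** A college gives each student a room and a parking space. Some students care mostly about the room, and others mostly about parking. The two resources are usually assigned by different offices, and neither office asks which matters more.

**Teaching duties.** Each member of a department teaches one course per term. Two colleagues may want the same course in both terms, although one cares more about the autumn and the other about the spring.

In both cases a designer would like to let each agent prevail where she cares more. Can a strategy-proof mechanism use such information at all?

For public decisions the answer is no. If preferences are strict and separable and every outcome is attainable, each issue must be decided from the rankings of that issue alone (Le Breton and Sen, 1999). This theorem does not cover assignment, because an agent is indifferent among all allocations that give her the same bundle. Its conclusion is in fact false there: one market can legitimately affect another (Example 1). To our knowledge, it has remained open what survives of decomposability when there are neither endowments nor an efficiency or symmetry requirement.

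We answer this question for non-bossy mechanisms. Every strategy-proof, non-bossy, and onto mechanism uses only the rankings within types and runs a trading cycles rule in each type. An agent's ranking of one type never affects her own object of another type (Theorem 1). The links that remain between markets disappear when every agent has an endowment (Theorem 2). They also have no effect on the distribution of any single market's outcome once agents are treated symmetrically (Theorem 3).

### 1.2 Our contributions

**Allocation with several types.** Pycia and Ünver (2017), with an amendment by Bade (2020), describe all strategy-proof, non-bossy, and efficient rules for one market. With several types, earlier work adds Pareto efficiency (Monte and Tumennasan, 2015), neutrality (Mackin and Xia, 2016), a common importance order (Sikdar et al., 2021), or endowments (Feng, 2023; Feng, Klaus, and Klijn, 2024; Wang, 2026). Theorem 1 requires only that every allocation be attainable.

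**Separate operation of markets.** Klaus (2008) and Anno and Kurino (2016) show that suitable market-by-market mechanisms cannot be Pareto improved by strategy-proof ones. We show that, under our three properties, eliciting preferences market by market is unavoidable.

**Equivalence of lotteries.** Abdulkadiroğlu and Sönmez (1998) and Knuth (1996) show that trading from random endowments is equivalent to random serial dictatorship. Bade (2020) extends this to all trading cycles rules, and Basteck (2025) gives an axiomatic generalization. Theorem 3 carries the equivalence to several linked markets.

**Methods.** We first treat lexicographic preferences and then replace them one agent at a time, as in Feng (2023) and Feng, Klaus, and Klijn (2024). We also use the device of Ekici (2024) and Feng (2023) of forcing a trade by exhibiting a profitable two-agent swap. Their arguments are anchored by endowments. Lemmas 2 and 3 below take the place of that anchor.

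### 1.3 Organization

Section 2 presents the model, Section 3 states the results, Section 4 discusses them, and Section 5 concludes. Appendix A contains the proofs, and Appendix B shows that the properties in Theorem 1 are independent.

## 2 Preliminaries

### 2.1 Multiple-type assignment markets

There is a finite set $N$ of $n\ge2$ agents and a finite set $T$ of types. Each type $t$ has a finite set of objects $O^t$ with $|O^t|\ge n$. A type-$t$ *matching* gives each agent a different object of $O^t$. An *allocation* $x=(x^t)_{t\in T}$ consists of one matching per type, and $x_i=(x_i^t)_{t\in T}$ is agent $i$'s *bundle*.

Agent $i$'s preference $R_i$ is a linear order on bundles. It is *separable* if there are linear orders $P_i^t$ on the sets $O^t$, called her *rankings*, such that a bundle that is weakly better in every type is weakly preferred. It is *lexicographic* if, in addition, there is an *importance order* $\pi_i$ on $T$ such that two bundles are compared by the most important type in which they differ.

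We fix any domain $\mathcal D$ of separable preferences that contains all lexicographic ones. The strict additive preferences are an example. For a profile $R$, we write $P$ for the associated rankings, $P^t$ for those of type $t$, and $P^{-t}$ for those of the other types.

### 2.2 Mechanisms and their properties

A *mechanism* $f$ selects an allocation for each $R\in\mathcal D^N$.

**Strategy-proofness:** $f_i(R)\mathrel{R_i}f_i(R_i',R_{-i})$ for all $R$, $i$, and $R_i'$.

**Non-bossiness:** $f_i(R)=f_i(R_i',R_{-i})$ implies $f(R)=f(R_i',R_{-i})$.

**Ontoness:** every allocation is selected at some profile.

When an endowment allocation $\omega$ is given, we also consider the following property. Objects not assigned by $\omega$ are *vacant*.

**Individual rationality:** $f_i(R)\mathrel{R_i}\omega_i$ for all $R$ and $i$.

### 2.3 Trading cycles and linked trading cycles

A *rule* for one type maps profiles of rankings to matchings. We call it a *trading cycles rule* if it is strategy-proof, non-bossy, and Pareto efficient. The name reflects the characterization of Pycia and Ünver (2017) and Bade (2020), but our proofs use only the three properties. Serial dictatorships and top trading cycles are examples.

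A mechanism $f$ is a **linked trading cycles mechanism** if $f(R)=F(P)$ for some function $F$ of the rankings alone that satisfies the following conditions.

- **(L1)** For each $t$ and $P^{-t}$, the map $P^t\mapsto F^t(P^t,P^{-t})$ is a trading cycles rule.
- **(L2)** The rankings of a type affect other types only through its matching: if $F^t(P^t,P^{-t})=F^t(Q^t,P^{-t})$, then $F(P^t,P^{-t})=F(Q^t,P^{-t})$.
- **(L3)** For each $i$ and $t$, the object $F_i^t(P)$ does not depend on $P_i^{-t}$.

The mechanism is *independent* if each $F^t$ depends only on $P^t$.

**Example 1.** There are three agents and two types. In type 1, the agents pick in the order $1,2,3$. In type 2, they pick in the order $1,2,3$ if agent 1 took a specified type-1 object, and in the order $1,3,2$ otherwise. This is a linked trading cycles mechanism that is not independent. ⋄

## 3 Results

The two closest earlier results are as follows. Neither is used in our proofs.

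**Result 1** (Monte and Tumennasan, 2015). *With several types, every strategy-proof, non-bossy, and Pareto efficient mechanism is a sequential dictatorship.*

**Result 2** (Feng, Klaus, and Klijn, 2024). *With endowments and no vacant objects, the only individually rational, strategy-proof, non-bossy, and onto mechanism runs top trading cycles in each type.*

### 3.1 Decomposition

**Theorem 1.** *A mechanism satisfies*

- *strategy-proofness,*
- *non-bossiness, and*
- *ontoness*

*if and only if it is a linked trading cycles mechanism.*

The main task is to show that importance orders never matter. We first prove that two different trading cycles rules must disagree at a profile where just two agents compete for one object. This reduces any counterexample to one in which some agent faces such a contest in each of two types and can choose which one to win. We then show that her opponent in one of these types could manipulate through the other.

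**Corollary 1.** *Under a strategy-proof, non-bossy, and onto mechanism, the bundles that an agent can obtain against fixed reports of the others form a Cartesian product. Profiles with the same rankings yield the same allocation.*

The product structure follows from (L3). The next result restricts the effects that an agent can have on others across types.

**Proposition 1.** *Let $f$ be strategy-proof, non-bossy, and onto. Suppose that agent $i$ changes her report but not her type-$t$ ranking, and that as a result agent $j$ loses a type-$t$ object $o$ and receives a worse one. Then $i$ could have obtained $o$ herself.*

### 3.2 Endowments

**Theorem 2.** *Let an endowment allocation be given, possibly with vacant objects. A mechanism satisfies*

- *individual rationality,*
- *strategy-proofness,*
- *non-bossiness, and*
- *ontoness*

*if and only if it is independent and runs an individually rational trading cycles rule in each type.*

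**Remark 1 (Vacant objects).** Without vacant objects, top trading cycles is the only individually rational trading cycles rule (Ma, 1994), and we recover Result 2. With vacant objects there are many such rules, and one might hope to choose among them according to what happens in other markets. Theorem 2 rules this out. ⋄

### 3.3 Lotteries

Consider a fixed probability distribution over mechanisms. It *treats equals equally* if, whenever $R_k=R_l$, exchanging the bundles of $k$ and $l$ does not change the probability of any allocation. An example is any one mechanism with the agents' roles permuted uniformly at random. *Random serial dictatorship* (RSD) lets agents pick objects in a uniformly random order.

**Theorem 3.** *Suppose that a lottery over strategy-proof, non-bossy, and onto mechanisms treats equals equally. Then, at every profile and for every type $t$, the type-$t$ matching has the distribution of RSD at $P^t$.*

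**Corollary 2.** *If von Neumann–Morgenstern utilities are additive across types, every such lottery gives each agent the same expected utility as separate runs of RSD.*

**Remark 2 (One market versus several).** Theorem 3 does not follow directly from the one-market theorems. The rule used in type $t$ may vary with the assignment of roles. Also, agents with the same type-$t$ ranking may differ in other types, so equal treatment need not apply to them. ⋄

## 4 Discussion

### 4.1 Significance

A designer who insists on our three properties gains nothing by asking which market an agent cares about most. If she also treats agents symmetrically, her only remaining choice is how to correlate the markets. For example, she may use the same random order in two markets or reverse it in the second.

### 4.2 Related characterizations

Feng (2023) characterizes typewise top trading cycles without non-bossiness, using endowments and efficiency within each type. Wang (2026) finds the largest domain on which the properties of Result 2 are compatible. Both results depend on endowments and are logically independent of Theorem 1.

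Theorem 1 reduces the multiple-type problem to one-market rules and conditions (L2) and (L3). It does not list the admissible links in terms of the control rights of Pycia and Ünver (2017). We also do not know whether the product structure in Corollary 1 holds for bossy mechanisms that are efficient within each type.

### 4.3 External validity

Theorem 1 does not follow merely from the product structure of the feasible set. It can fail if some agents are absent from some markets.

**Example 2.** There are two markets, each with a prize and a blank. Agents 1 and 3 take part in the first, and agents 2 and 3 in the second. If agents 1 and 2 both ask for their prizes, agent 3 picks her best bundle containing at most one prize. Otherwise agents 1 and 2 get what they ask for.

The mechanism is onto. It is strategy-proof, since agent 3 picks from a menu and each of the others can guarantee the blank. Agent 3's bundle determines the allocation. Agent 1 gets the same object under both of her reports only when agent 2 asks for her prize and agent 3 takes the other prize, and then the allocation is unchanged. The same holds for agent 2, so the mechanism is non-bossy. Yet the outcome can depend on which prize matters more to agent 3. ⋄

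## 5 Conclusion

In multiple-type assignment, strategy-proofness, non-bossiness, and ontoness leave no room for agents' trade-offs across types. Markets may still be linked, but an agent can use a link only to redirect objects that she could have taken. Endowments remove these links, and symmetric randomization makes them invisible within each market.

## Appendix A: Proofs

### A.1 Lexicographic preferences

An agent *envies* an object at a matching if she ranks it above her own. A type is *quiet at* $z$ if every agent $i$ ranks $z_i$ first, where $z$ is a matching. We write a lexicographic profile as $(P,\pi)$.

In this subsection and in the necessity part of A.3, $f$ is strategy-proof, non-bossy, and onto. The first fact is standard.

**Fact 1 (Monotonicity).** *Let $f(R)=x$. If, for each $i$, every bundle above $x_i$ under $R_i'$ is above $x_i$ under $R_i$, then $f(R')=x$. The same holds for strategy-proof and non-bossy one-market rules.*

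*Proof.* Change one report at a time. A new bundle for agent $i$ would be above $x_i$ under $R_i'$ by strategy-proofness. It would then be above $x_i$ under $R_i$, contradicting strategy-proofness. So her bundle is unchanged, and non-bossiness applies. ∎

In particular, $f(P,\pi)=x$ implies $f(Q,\pi)=x$ whenever $Q$ creates no new envy at $x$ in any type. By ontoness and Fact 1, $f$ selects $x$ whenever each $x_i$ is agent $i$'s best bundle.

The next fact is immediate from strategy-proofness.

**Fact 2.** *If $t$ is agent $i$'s most important type, she receives her best type-$t$ object among those she can obtain by any report. Hence this object does not depend on $P_i^{-t}$.*

**Lemma 1.** *For fixed $\pi$ and $P^{-t}$, the map $g(P^t)=f^t(P^t,P^{-t},\pi)$ is a trading cycles rule.*

*Proof.* The first step follows the argument for Fact 2 in Feng (2023). Let agent $i$ change only her type-$t$ ranking, and let $x$ and $y$ be the old and new allocations. If $x_i\neq y_i$, consider her most important type in which they differ. By strategy-proofness, her old ranking of that type favors $x_i$ and her new ranking favors $y_i$. So that type is $t$. Thus either $x_i=y_i$, and then $x=y$, or $P_i^t$ ranks $x_i^t$ above $y_i^t$. Hence $g$ is strategy-proof and non-bossy.

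Next, let $P^t$ be quiet at $z$, and let $x$ be the outcome. Making each other type $s$ quiet at $x^s$ preserves the outcome. The agents' best bundles now form the allocation $(z,x^{-t})$, so $x^t=z$.

Finally, suppose that $w$ Pareto dominates $g(P^t)$. Moving each $w_i$ to the top of $P_i^t$ creates no new envy, so $g$ is unchanged. But the new profile is quiet at $w$, a contradiction. ∎

### A.2 Auxiliary results for one market

In this subsection there is one type. An object is *available* to an agent if some report gives it to her, with the other reports fixed. Under a trading cycles rule, she receives her best available object, and this object determines the whole matching. We use these two observations without further mention.

**Fact 3.** *Suppose that the agents in $S$ all rank the same $|S|$ objects above all others, and that the remaining agents have distinct top objects outside this set. Then every efficient matching gives the remaining agents their top objects and gives the set to $S$.*

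*Proof.* Otherwise, give the remaining agents their top objects. Let members of $S$ keep any objects they hold from the set, and distribute the rest of the set among the other members. This is a Pareto improvement. ∎

A *contest* is such a profile with $|S|=2$ in which both agents of $S$ have the same top object. It has exactly two efficient matchings.

**Lemma 2.** *Two trading cycles rules that agree at every contest are equal.*

*Proof.* The *envy set* of a profile at a matching $y$ is the set of pairs $(i,o)$ such that $i$ envies $o$. By Fact 1, whether a rule selects $y$ depends only on this set. Call the set *safe at $y$* for the rule if it does. Subsets of safe sets are safe.

Suppose that the rules differ. Then some set $E$ is safe at some $y$ for exactly one of them. Call such a pair $(y,E)$ *critical* if $r=|E|$ is as small as possible. By efficiency, $r\ge1$. Fix a critical pair that is safe for $g$ and not for $h$.

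**Step 1.** *At every profile with envy set $E$ at $y$, the rule $h$ gives $b$ to $k$ for each $(k,b)\in E$.*

The set $E\setminus\{(k,b)\}$ is safe for $g$, and hence for $h$ by minimality. So if $k$ moves $b$ just below $y_k$, then $h$ selects $y$. Thus $y_k$ is available to $k$, and no object she envies other than $b$ is available. At the original profile she cannot receive $y_k$, since $h$ does not select $y$. Therefore she receives $b$.

It follows that no agent and no object occurs twice in a critical set. Step 1 applies to every critical pair, with either rule in the role of $g$.

**Step 2.** *The set $E$ consists of disjoint conflicts.*

Draw an arrow from $k$ to $j$ when $(k,y_j)\in E$. Since $y$ is efficient, every envied object is assigned and there is no cycle of arrows. So the arrows form disjoint paths.

Choose a profile $P$ with envy set $E$ in which the last agent of each path ranks second the object of its first agent. Let $x$ be obtained from $y$ by giving each envious agent the object she envies, and giving the last agent of each path her second choice. By Step 1, $h(P)$ agrees with $x$ on the envious agents. The matching $x$ gives everyone else her best remaining object, so $h(P)=x$ by efficiency.

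The envy set $E'$ of $P$ at $x$ has one pair for each path. It is safe for $h$ and not for $g$. By minimality there are $r$ paths, each with one arrow, and $(x,E')$ is critical.

Write $E=\{(k_1,b_1),\dots,(k_r,b_r)\}$, where $b_l=y_{j_l}$ and the $2r$ agents $k_l,j_l$ are distinct. If $r=1$, then $P$ is a contest at which the rules differ. So $r\ge2$. Put $k=k_1$, $k'=k_2$, $b=b_1$, and $b'=b_2$.

**Step 3.** *Replacing $(k,b)$ by $(k,b')$ in $E$, or $(k',b')$ by $(k',b)$, gives a set that is safe at $y$ for $h$.*

In $P$, let $k$'s ranking begin $b,b',y_k$ instead. The envy set at $x$ is still $E'$. By Step 1 for $(x,E')$, the rule $g$ gives each $b_l$ to $j_l$. So $k$ receives the available object $y_k$, and $g$ selects $y$.

Hence $E\cup\{(k,b')\}$ is safe for $g$, and so is its subset without $(k,b)$. This subset has size $r$ and contains $b'$ twice, so it is not critical. It is therefore safe for $h$. The other replacement is symmetric.

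**Step 4.** *A contradiction.*

We now use only $h$, and we fix all agents except $k$ and $k'$ as in $P$. Write $[u\,;v]$ for the profile in which $k$ ranks the list $u$ and then $y_k$, while $k'$ ranks the list $v$ and then $y_{k'}$. The remaining objects follow in a fixed order. We know that $[b\,;b']$ yields $x$, and that $[b\,;b]$ and $[b'\,;b']$ yield $y$.

When $k$ reports $b$, the object $b'$ is available to $k'$ and $b$ is not. So $[b\,;b,b']$ yields $x$, in which $k$ receives $b$. Hence $k$ also receives $b$ at $[b,b'\,;b,b']$. Thus

$$b\text{ is not available to }k'\text{ when }k\text{ reports }b,b'.\tag{1}$$

When $k'$ reports $b'$, the object $b$ is available to $k$ and $b'$ is not. So $[b',b\,;b']$ yields $x$. At $[b',b\,;b,b']$, agent $k'$ receives $b$ or $b'$. If she received $b'$, the matching would be $x$, and the two agents would gain by swapping. So she receives $b$, and she also receives it at $[b',b\,;b]$.

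When $k'$ reports $b$, the object $b$ is not available to $k$. Exchanging the first two entries of $k$'s ranking therefore changes nothing. So $k'$ receives $b$ at $[b,b'\,;b]$, contradicting (1). ∎

**Lemma 3.** *Let $g$ and $g'$ be trading cycles rules that give agent $i$ the same object at every profile. Let $j\neq i$ and $o=g_j(P)$. If $o$ is not available to $i$ at $P$, then $j$ weakly prefers $g_j'(P)$ to $o$.*

*Proof.* Let $a=g_i(P)$. The same objects are available to $i$ under both rules, so moving $o$ to the top of her ranking changes neither matching. We may thus assume that she prefers $o$ to $a$.

Let $Q_j$ begin $o,a$, and let $Q_j'$ be the same ranking with these two objects exchanged. When $j$ reports $Q_j$, the rule $g$ selects $g(P)$, so both rules give $a$ to $i$.

When $j$ reports $Q_j'$, the rule $g$ gives her $a$ or $o$. In the latter case the matching would be $g(P)$, and $i$ and $j$ would gain by swapping. So $g$ gives $a$ to $j$, and neither rule gives $a$ to $i$.

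Thus $g'$ selects different matchings under $Q_j$ and $Q_j'$. This is possible only if both $o$ and $a$ are available to $j$ under $g'$. In particular $o$ is available to her, which proves the claim. ∎

### A.3 Proofs of Theorem 1 and Proposition 1

**Proposition 2.** *The allocation $f(P,\pi)$ does not depend on $\pi$.*

*Proof.* We use induction on the number $q$ of types that are not quiet at $P$. The case $q=0$ follows from Lemma 1. Suppose that the claim holds below $q$, but $f(P,\pi)\neq f(P,\pi')$ at some $P$ with $q$ types that are not quiet. Changing orders one at a time, we may assume that $\pi$ and $\pi'$ differ only for one agent $c$.

**Step 1.** *We may assume that every type is quiet or a contest.*

Take a type $t$ that is not quiet. Let $g$ and $g'$ be the rules that Lemma 1 provides for $\pi$ and $\pi'$. If $g=g'$, the two allocations have the same type-$t$ matching. Making $t$ quiet at this matching preserves both allocations, contrary to the induction hypothesis.

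So $g\ne g'$, and by Lemma 2 they differ at a contest. Replace $P^t$ by this contest. The two allocations still differ. Do this for each of the $q$ types in turn.

**Step 2.** *Two contests involving $c$.*

Let $x=f(P,\pi)$ and $y=f(P,\pi')$. By non-bossiness, $x_c\neq y_c$. By strategy-proofness, neither bundle is weakly better for $c$ in every type. So $c$ does better in $x$ in some type $A$, and better in $y$ in some type $B$. By Lemma 1 and Fact 3, she is a contestant in both types.

In type $A$, let her opponent be $d$, and let their first and second choices be $o$ and $o'$. In type $B$, let her opponent be $e$, and let their first and second choices be $p$ and $p'$. Thus $x$ gives $o$ to $c$ and $p$ to $e$, while $y$ gives $o$ to $d$ and $p$ to $c$.

For a type-$A$ matching $z$, let $\varphi(z)$ be the outcome when $A$ is quiet at $z$ and the other rankings are $P^{-A}$. By Fact 1 and the induction hypothesis, $\varphi(z)$ depends on neither the chosen quiet profile nor the importance orders.

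By Fact 1 again, whenever the other rankings are $P^{-A}$ and the type-$A$ matching is $z$, the outcome is $\varphi(z)$. In $\varphi(z)$, the object $p$ goes to $c$ or $e$. We say that this agent *wins at* $z$. So $e$ wins at $x^A$ and $c$ wins at $y^A$.

**Step 3.** *Exchanging the type-$A$ objects of $c$ and $e$ does not change the winner.*

Suppose that $e$ wins at $z$ and $c$ wins at the exchanged matching $z'$. In type $A$, let $c$ and $e$ both rank $z_c$ first, and let everyone else rank her object in $z$ first. Let $B$ be most important to both $c$ and $e$.

By ranking $z_e$ first instead, $e$ can make $A$ quiet at $z$ and obtain $p$. By ranking $z_e$ first instead, $c$ can make $A$ quiet at $z'$ and obtain $p$. By Fact 2 both receive $p$, which is impossible.

In particular, $d\neq e$. Let $a=x_e^A=y_e^A$.

**Step 4.** *Two rules that treat $e$ alike.*

Choose profiles of importance orders $\rho$ and $\rho'$ that differ only for $c$. Under both, $A$ is most important to $e$. For $c$, the most important type is $A$ under $\rho$ and $B$ under $\rho'$. Let $\gamma$ and $\gamma'$ be the corresponding type-$A$ rules, with the other rankings fixed at $P^{-A}$.

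By Fact 2, $e$'s type-$A$ object is unchanged if she ranks $p'$ first in type $B$. This makes $B$ quiet, so the induction hypothesis applies. Hence $\gamma$ and $\gamma'$ give $e$ the same object at every type-$A$ profile.

At $P$, agent $c$ can make $B$ quiet by ranking $p'$ first. The outcome is then $x$ under $\pi$ by Fact 1, and under all orders by the induction hypothesis. So under $\rho$ she receives $o$ by Fact 2, and $\gamma(P^A)=x^A$.

She can also make $A$ quiet by ranking $o'$ first, which yields $\varphi(y^A)=y$. So under $\rho'$ she receives $p$. The outcome is then not $\varphi(x^A)$, so $\gamma'(P^A)=y^A$.

**Step 5.** *Agent $e$ wins at $y^A$.*

Let $Q$ be $P^A$ with $c$'s ranking changed to begin $o,a$. Then $\gamma(Q)=x^A$, whereas $o$ is not available to $c$ under $\gamma'$. By Lemma 3, $o$ is available to $e$ at $Q$ under $\gamma$.

Let $e$ rank $o$ first. She receives it, and efficiency forces the matching $z^1$ in the table below. All other agents hold their objects from $x^A$. Now let $c$ rank $a$ first, which preserves $z^1$.

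| | $c$ | $d$ | $e$ |
|---|---|---|---|
| $x^A$ | $o$ | $o'$ | $a$ |
| $z^1$ | $a$ | $o'$ | $o$ |
| $z^2$ | $a$ | $o$ | $o'$ |
| $y^A$ | $o'$ | $o$ | $a$ |

By Step 3, $e$ wins at $z^1$. So she can obtain $p$ against the present reports of the others. Let her instead rank $o'$ first in type $A$ and make $B$ most important. Type $A$ is then quiet at $z^2$, and she receives $p$ by Fact 2. Thus $e$ wins at $z^2$. By Step 3 she wins at $y^A$, contradicting Step 2. ∎

**Proof of Theorem 1.** First note that (L1) and (L3) imply

$$F_i^t(P)\text{ is weakly above }F_i^t(Q_i,P_{-i})\text{ in }P_i^t,\quad\text{for all }i,\ t,\ Q_i.\tag{2}$$

*Necessity.* Put $F(P)=f(P,\pi)$, which is well defined by Proposition 2. Lemma 1 gives (L1). Condition (L2) follows from Fact 1, by making type $t$ quiet at the common matching. Fact 2, with $t$ most important to $i$, gives (L3).

We show $f(R)=F(P)$ by induction on the number of agents whose preferences are not lexicographic. Let $i$ be such an agent, and let $x=f(R)$. If she reports a lexicographic preference with best bundle $x_i$, the outcome remains $x$. So $x=F(Q_i,P_{-i})$ for some $Q_i$. By (2) and separability, $F_i(P)\mathrel{R_i}x_i$.

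If she reports a lexicographic preference with rankings $P_i$, the outcome is $F(P)$. Strategy-proofness now gives $x_i=F_i(P)$, and non-bossiness gives $x=F(P)$.

*Sufficiency.* Strategy-proofness follows from (2) and separability. Ontoness follows from (L1), by making every type quiet.

For non-bossiness, suppose that $F_i(Q_i,P_{-i})=F_i(P)$, and replace $P_i$ by $Q_i$ one type at a time. By (L3), agent $i$ has the same bundle at every intermediate profile. At each step, the matching of the type being changed stays the same by (L1), and the allocation stays the same by (L2). ∎

**Proof of Proposition 1.** By (L1) and (L3), the type-$t$ rules before and after the change are trading cycles rules that always give $i$ the same object. Apply Lemma 3. ∎

### A.4 Proof of Theorem 2

Sufficiency follows from Theorem 1 and separability. For necessity, let $F$ be as in Theorem 1. Applying individual rationality with each type in turn as the most important shows that every rule in (L1) is individually rational. It remains to prove independence.

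Fix an agent $j$, types $s\neq t$, and $P^{-s}$. Let $g=F^s(\cdot,P^{-s})$ and $w=\omega_j^s$. The object $w$ is always available to $j$. By (L2), $F_j^t(P)=H(g(P^s))$ for a function $H$ on type-$s$ matchings. By (L3), a change in $j$'s ranking alone does not change $H(g(P^s))$. We show that $H$ is constant.

(a) *$H$ is unchanged when $j$ moves to an unassigned object.* Compare two quiet profiles that differ only in her ranking.

(b) *$H$ is unchanged when $j$ exchanges objects with the holder of $w$.* Take a profile that is quiet at $z$, in which the holder of $w$ ranks $z_j$ second. If $j$ ranks $w$ first instead, she receives it, and efficiency forces the exchange.

It therefore suffices to compare matchings in which $j$ holds $w$. Any two of these are connected by moves of another agent to an unassigned object and by exchanges between two other agents.

Suppose that $k$ moves from $u$ to an unassigned object $v$. List the objects of $(j,k)$. By (b), (a), and (b),

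$$H(w,u)=H(u,w)=H(v,w)=H(w,v).$$

Suppose next that $k$ and $l$ exchange $u$ and $v$. List the objects of $(j,k,l)$, and let everyone else rank her own object first. Consider two cases for the rankings of $k$ and $l$.

- **Case I:** $k$'s ranking begins $w,u,v$ and $l$'s begins $w,v,u$.
- **Case II:** these two rankings are interchanged.

If $j$'s ranking begins $w,u,v$, Fact 3 and efficiency give $(w,u,v)$ in Case I and $(w,v,u)$ in Case II.

Now let her ranking begin $u,w,v$. She cannot receive $w$, since she and the holder of $u$ would gain by swapping. So she receives $u$ in both cases.

If $l$ receives $w$ in Case I, then $H(w,u,v)=H(u,v,w)=H(w,v,u)$, where the second equality uses (b).

Otherwise $k$ receives $w$ in Case I. Changing $k$'s ranking to that of Case II preserves the matching, so $w$ is then not available to $l$. Hence $k$ receives $w$ in Case II as well, and $H(w,v,u)=H(u,w,v)=H(w,u,v)$.

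Thus $H$ is constant, and $F_j^t$ does not depend on $P^s$. ∎

### A.5 Proof of Theorem 3

We follow the plan of Basteck (2025) of confining any discrepancy to matchings that permute agents with the same ranking. The last step, which handles their differences in other types, uses Lemma 3.

Fix $t$. Write $P$ for the type-$t$ rankings and $\theta$ for the others. By Theorem 1, each mechanism in the lottery induces a trading cycles rule $g^\theta$, and $g_i^\theta$ does not depend on $\theta_i$.

Fix $\theta$, and let $\Delta(P,z)$ be the probability of $z$ under the lottery minus its probability under RSD. This number depends only on $z$ and the envy set at $z$. It vanishes when $z$ is inefficient, and its sum over $z$ is zero.

Suppose that $\Delta(P,z)\neq0$. Since $z$ is efficient, we can label the objects $o_1,o_2,\dots$ so that $z$ uses $o_1,\dots,o_n$ and each agent envies only objects with a smaller index than her own. Let $p_i$ be the index of $z_i$, and let $d_i$ be the number of objects with a smaller index that $i$ does not envy.

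Among all such choices of $P$, $z$, and labeling, first maximize the size of the envy set. Subject to this, minimize $\sum_{i:d_i>0}p_i$. Without changing the envy set, we may assume that each agent ranks the envied objects by index, then $z_i$, and then the rest by index.

The agents in $C=\{i:d_i=0\}$ then all have the ranking $o_1,o_2,\dots$. Let $Z$ be the set of matchings obtained from $z$ by permuting objects within $C$.

**Step 1.** *If $\Delta(P,w)\neq0$, then $w\in Z$.*

Let $\delta_i(h)$ be $h$ minus the position of $o_h$ in $P_i$. It equals $d_i$ for $h=p_i$, and it is at most $d_i$ for envied objects. It is negative for the other objects with $h<p_i$, and zero for $h>p_i$.

Let $h_i$ be the index of $w_i$. The envy set at $w$ has size

$$\sum_i\bigl(h_i-1-\delta_i(h_i)\bigr)\ \ge\ \sum_i(p_i-1-d_i),$$

and the right side is the size of the envy set at $z$. By maximality, equality holds. So $w$ uses $o_1,\dots,o_n$, and $\delta_i(h_i)=d_i$ for every $i$.

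For $i\notin C$, this means that $w_i$ is $z_i$ or an object she envies at $z$. Hence $h_i\le p_i$. It also follows that, at $w$, every agent envies only objects with a smaller index than her own, and the numbers $d_i$ are the same as at $z$. Minimality now gives $h_i=p_i$ for all $i\notin C$. So $w\in Z$.

**Step 2.** *The discrepancy vanishes on $Z$.*

An *$h$-prefix* is the event that $o_1,\dots,o_h$ go to the agents who hold them in some fixed member of $Z$. For an event $B$, let $\Delta(B)$ be the sum of $\Delta(P,\cdot)$ over $B$. We show by induction on $h$ that $\Delta(B)=0$ for every $h$-prefix. The case $h=0$ is clear.

Let $B$ be an $(h-1)$-prefix. If $z$ gives $o_h$ to an agent outside $C$, then $B$ has one extension, which contains the same members of $Z$. The claim then follows from Step 1.

Otherwise, the extensions are the events $B_k$ in which $o_h$ goes to an agent $k\in C$ not yet assigned in $B$. By Step 1, the numbers $\Delta(B_k)$ sum to zero. So it suffices to show that any two extensions $B_k$ and $B_l$ are equally likely, both under RSD and under the lottery. For RSD this holds because $P_k=P_l$.

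Let $\theta'$ be $\theta$ with $\theta_l$ replaced by $\theta_k$. At $(P,\theta')$, we can give $k$ and $l$ the same lexicographic preference, so $B_k$ and $B_l$ are equally likely there. It remains to show that, for each mechanism in the lottery, each of these events occurs under $g=g^\theta$ if and only if it occurs under $g'=g^{\theta'}$. These two rules always give $l$ the same object.

Suppose that $g(P)$ lies in $B_k$ or $B_l$. We show by induction on $r\le h$ that the holder $j$ of $o_r$ under $g$ also holds it under $g'$. This is immediate if $j=l$.

If $j\ne l$, then $l$ holds none of $o_1,\dots,o_r$. She ranks objects by index, so she envies $o_r$, and it is not available to her. By Lemma 3, $g'$ gives $j$ either $o_r$ or a better object. Every better object has a smaller index, and by the induction on $r$ it is held by another agent under $g'$. So $j$ receives $o_r$. The converse is symmetric.

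Taking $h=n$ gives $\Delta(P,z)=0$, a contradiction. ∎

## Appendix B: Independence of the properties

Let there be at least three agents and two types. Each mechanism below satisfies two of the properties in Theorem 1 and violates the property in its label.

**Example 3 (Ontoness).** Fix $n$ disjoint bundles, and let the agents pick whole bundles in a fixed order. The outcome depends on trade-offs across types. ⋄

**Example 4 (Non-bossiness).** Agent 1 takes her best bundle. The others then pick bundles in an order that depends on how agent 1 compares two fixed bundles differing in two types. This outcome also depends on trade-offs across types. ⋄

**Example 5 (Strategy-proofness).** In a fixed order, each agent is given her worst remaining bundle. ⋄

## References

Abdulkadiroğlu, A., and T. Sönmez (1998). Random serial dictatorship and the core from random endowments in house allocation problems. *Econometrica* 66, 689–701.

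Anno, H., and M. Kurino (2016). On the operation of multiple matching markets. *Games and Economic Behavior* 100, 166–185.

Bade, S. (2020). Random serial dictatorship: The one and only. *Mathematics of Operations Research* 45, 353–368.

Basteck, C. (2025). An axiomatization of the random priority rule. arXiv:2506.17997.

Ekici, Ö. (2024). Pair-efficient reallocation of indivisible objects. *Theoretical Economics* 19, 551–564.

Feng, D. (2023). Efficiency in multiple-type housing markets. arXiv:2308.14989.

Feng, D., B. Klaus, and F. Klijn (2024). Characterizing the typewise top-trading-cycles mechanism for multiple-type housing markets. *Games and Economic Behavior* 146, 234–254.

Klaus, B. (2008). The coordinate-wise core for multiple-type housing markets is second-best incentive compatible. *Journal of Mathematical Economics* 44, 919–924.

Knuth, D. E. (1996). An exact analysis of stable allocation. *Journal of Algorithms* 20, 431–442.

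Le Breton, M., and A. Sen (1999). Separable preferences, strategyproofness, and decomposability. *Econometrica* 67, 605–628.

Ma, J. (1994). Strategy-proofness and the strict core in a market with indivisibilities. *International Journal of Game Theory* 23, 75–83.

Mackin, E., and L. Xia (2016). Allocating indivisible items in categorized domains. *Proceedings of IJCAI*. arXiv:1504.05932.

Monte, D., and N. Tumennasan (2015). Centralized allocation in multiple markets. *Journal of Mathematical Economics* 61, 74–85.

Pycia, M., and M. U. Ünver (2017). Incentive compatible allocation and exchange of discrete resources. *Theoretical Economics* 12, 287–329.

Sikdar, S., X. Guo, H. Wang, L. Xia, and Y. Cao (2021). Sequential mechanisms for multi-type resource allocation. arXiv:2101.12522.

Wang, P. (2026). How much separability does typewise top trading cycles need? arXiv:2612.50394.
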